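# LARGE DEVIATIONS AND EXACT ASYMPTOTICS IN POISSON NAVIGATIONS FOR ALL ANGLES AND DIMENSIONS

Claude

*Autonomous unpublished manuscript*

## Abstract

A directed navigation moves repeatedly to the nearest Poisson point in a forward cone of half-angle $\theta$. We prove a large-deviation principle for its transversal displacement for every $0<\theta\le\pi/2$ and every dimension $d\ge2$. This was known only in the plane for $\theta\le\pi/4$, where the steps are independent. The rate function is analytic and strictly convex on its domain. We also obtain tail probabilities up to a factor $1+O(t^{-1/2})$, uniformly from the Gaussian to the large-deviation regime, and a sample-path principle. The main tool is a differential inequality, which shows that the renewal cycles keep exponential tails under every exponential tilt of the displacement.

## 1. Introduction

In a decentralized network, a message can be routed by letting each node pass it to the nearest node lying roughly in the desired direction. When the nodes form a Poisson point process, this rule is called a Poisson navigation [2, 4]. The tendency of such routes to stay near a straight line determines where traffic accumulates [12]. It is therefore natural to ask how unlikely it is that a route, after horizontal distance $t$, has a transversal displacement $\mathcal Y_t$ of order $t$.

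The closest earlier work is by Ghosh, Jahnel and Jhawar [10], who study planar navigations in a cone of half-angle $\theta$. They prove a moderate-deviation principle for all $\theta\le\pi/2$ and a large-deviation principle for $\theta\le\pi/4$. For $\pi/4<\theta<\pi/2$, they conjecture a large-deviation principle and derive one from an unproved assumption. They make no large-deviation statement for $\theta=\pi/2$, and they suggest higher dimensions as an extension. For $\theta=\pi/2$, the navigation is a path of the directed spanning forest of Baccelli and Bordenave [2]. Renewal decompositions for this forest were constructed by Coupier, Saha, Sarkar and Tran [5] in the plane and by Garcia-Sanchez [8] in all dimensions; see [9] for the radial analogue. These works control the cycles under the original law, which does not determine probabilities on the scale $e^{-t}$.

For $\theta>\pi/4$, each step leaves behind an empty region that influences later steps. The path can still be cut into independent cycles, but a single cycle of length comparable to $t$ has only an exponential cost. Such a cycle could carry part of the deviation. This possibility produces an extra term in the conditional rate function of [10], and in the general theory of renewal-reward processes [18].

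We show that the extra term is not needed, and we settle the problem for all angles and dimensions. The key fact is that the Laplace transform of a cycle cannot be finite at a boundary point of its domain.

Several ideas come from elsewhere. History sets, and the scheme of forcing a renewal once the history is small, are from [2, 5, 8, 10]. Our key fact is analogous to the mass gap of Ornstein–Zernike theory [13]. We prove it by a differential inequality modelled on the Aizenman–Newman bound for the susceptibility [1]. The implicit description of the cumulant generating function through cycles is familiar from random walks in random environments [15, 17]. The passage from complex moment asymptotics to exact tails follows [3, 7].

Section 2 states the results. Section 3 introduces the renewal structure, states the supporting results and deduces the main theorem. Section 4 contains the proofs for the renewal structure and Section 5 those for the deviations. Appendix A compares our results with two statements in [10].

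## 2. Setting and Main Results

Fix $d\ge2$, $\lambda>0$ and $0<\theta\le\pi/2$. Write points as $z=(z_\parallel,z_\perp)\in\mathbb R\times\mathbb R^{d-1}$, and let $B(z,r)$ be the open Euclidean ball, with $B(z,0)=\emptyset$. Let $\mathcal P_\lambda$ be a Poisson point process of intensity $\lambda$ on $\mathbb R^d$, and put
$$\mathcal C:=\{z:z_\parallel>|z|\cos\theta\}.$$
This is an open convex cone, so $\mathcal C+\mathcal C\subseteq\mathcal C$. Using the closed cone instead almost surely changes nothing.

**Definition 1.** (*Navigation.*) Set $V_0=o$, and let $V_n$ be the point of $\mathcal P_\lambda\cap(V_{n-1}+\mathcal C)$ nearest to $V_{n-1}$. The $n$th step is $U_n:=V_n-V_{n-1}$. The polygonal line through $V_0,V_1,\dots$ is the graph of a function $t\mapsto\mathcal Y_t\in\mathbb R^{d-1}$, called the transversal displacement.

By (5) below, $\mathcal Y_t$ is defined for all $t\ge0$. Let $D:=\{x\in\mathbb R^{d-1}:|x|<\tan\theta\}$, where $\tan(\pi/2)=\infty$.

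**Theorem 1.** *For all $d\ge2$, $\lambda>0$ and $0<\theta\le\pi/2$, the limit*
$$\Lambda(\gamma):=\lim_{t\uparrow\infty}t^{-1}\log\mathbb E[e^{\gamma\cdot\mathcal Y_t}]$$
*exists and is finite for every $\gamma\in\mathbb R^{d-1}$. The family $\{t^{-1}\mathcal Y_t\}$ satisfies the large-deviation principle with speed $t$ and good rate function $\mathcal I(x):=\sup_\gamma\{\gamma\cdot x-\Lambda(\gamma)\}$. That is, for Borel sets $\Gamma\subseteq\mathbb R^{d-1}$,*
$$-\inf_{\Gamma^o}\mathcal I\le\liminf_{t\uparrow\infty}t^{-1}\log\mathbb P(t^{-1}\mathcal Y_t\in\Gamma)\le\limsup_{t\uparrow\infty}t^{-1}\log\mathbb P(t^{-1}\mathcal Y_t\in\Gamma)\le-\inf_{\overline\Gamma}\mathcal I.$$
*Moreover, the following hold.*

(i) *$\mathcal I$ is finite exactly on $D$. Both $\Lambda$ on $\mathbb R^{d-1}$ and $\mathcal I$ on $D$ are rotation invariant and real analytic, with positive definite Hessians.*

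(ii) *As $|x|\uparrow\tan\theta$, $\mathcal I(x)$ is bounded above and below by positive multiples of*
$$\sqrt{1+|x|^2}\,\Big(\log\frac1{\theta-\arctan|x|}\Big)^{1-1/d}.$$

(iii) *The dependence on the intensity is $\mathcal I_\lambda=\lambda^{1/d}\mathcal I_1$.*

In particular, for the planar directed spanning forest, $\mathcal I(x)$ grows like $|x|\sqrt{\log|x|}$. We do not identify the constants in (ii). The function $\Lambda$ is characterized by the implicit equation (8) below.

The next result removes the logarithm. Fix a unit vector $\mathbf e\in\mathbb R^{d-1}$. For $0\le x<\tan\theta$, define $s_x\ge0$ and $\sigma_x>0$ by $\nabla\Lambda(s_x\mathbf e)=x\mathbf e$ and $\sigma_x^2=\mathbf e\cdot\nabla^2\Lambda(s_x\mathbf e)\mathbf e$. Let $\Phi$ be the standard normal distribution function, and set $\Psi(\kappa):=e^{\kappa^2/2}(1-\Phi(\kappa))$.

**Theorem 2.** *The limit $c(\gamma):=\lim_{t\uparrow\infty}e^{-t\Lambda(\gamma)}\mathbb E[e^{\gamma\cdot\mathcal Y_t}]$ exists and is positive and real analytic. For every $x_0<\tan\theta$, uniformly in $0\le x\le x_0$,*
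$$\mathbb P(\mathbf e\cdot\mathcal Y_t\ge xt)=c(s_x\mathbf e)\,\Psi(s_x\sigma_x\sqrt t)\,e^{-t\mathcal I(x\mathbf e)}\big(1+O(t^{-1/2})\big).$$
*In particular, for fixed $0<x<\tan\theta$,*
$$\mathbb P(\mathbf e\cdot\mathcal Y_t\ge xt)\sim\frac{c(s_x\mathbf e)}{s_x\sigma_x\sqrt{2\pi t}}\,e^{-t\mathcal I(x\mathbf e)}.$$

The large-deviation principle also holds for the whole route.

**Theorem 3.** *The paths $s\mapsto t^{-1}\mathcal Y_{st}$ satisfy the large-deviation principle in $C([0,1],\mathbb R^{d-1})$, with the uniform norm and speed $t$. The rate function is good. It equals $\int_0^1\mathcal I(\dot f(s))\,\mathrm ds$ if $f$ is absolutely continuous with $f(0)=0$, and $\infty$ otherwise.*

The following corollary contains Theorems 1 and 2 of [10].

**Corollary 1.** (i) *If $\sqrt t\ll a_t\ll t$, then $\{\mathcal Y_t/a_t\}$ satisfies the large-deviation principle with speed $a_t^2/t$ and rate function $\rho|x|^2$, where $2\rho\,\mathrm{Id}=\nabla^2\mathcal I(0)$.*

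(ii) *Let $\theta<\pi/2$, let $\tau$ be the first $n\ge1$ at which the history set $H_n$ of Section 3 is empty, and let $\mathcal J'(u):=\sup_\xi\{\xi\cdot u-\log\mathbb E[e^{\xi\cdot V_\tau}]\}$. Then*
$$\mathcal I(x)=\inf_{\beta>0}\beta\mathcal J'(1/\beta,x/\beta).$$

**Remark 1.** Part (ii) shows that the formula found in [10] for independent steps remains true when steps are replaced by cycles. Assumption 1 of [10] is not needed, and it cannot hold exactly as stated there. Part (i) identifies the moderate-deviation constant with half the curvature of $\mathcal I$ at zero, contrary to [10, Remark 1]. Both points are explained in Appendix A.

## 3. Strategy of Proof

The process $(\mathcal Y_t)_t$ at intensity $\lambda$ has the same law as $(\lambda^{-1/d}\mathcal Y_{\lambda^{1/d}t})_t$ at intensity $1$. This gives Theorem 1(iii), and we take $\lambda=1$ from now on. The letter $K$ denotes positive finite constants that may change from line to line and never depend on $t$, $n$ or $N$.

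Write $R_n:=|U_n|$, $X_n:=(U_n)_\parallel$, $T_n:=\sum_{i\le n}X_i$, $\ell_n:=\sum_{i\le n}R_i$ and $\mathcal F_n:=\sigma(U_1,\dots,U_n)$. Define $\omega$ by $\operatorname{vol}(\mathcal C\cap B(o,r))=\omega r^d$. The region searched in step $n$ and the *history set* are
$$S_n:=V_{n-1}+(\mathcal C\cap B(o,R_n)),\qquad H_n:=(V_n+\mathcal C)\cap(S_1\cup\dots\cup S_n),$$
with $H_0=\emptyset$. We use the same definitions for deterministic steps $u_1,\dots,u_n\in\mathcal C$, with partial sums $v_i$ and lengths $r_i$. Such a sequence is *admissible* if $|v_j-v_{i-1}|\ge r_i$ for all $i<j$.

A superscript $(k)$ means that a quantity is computed from the *restarted* sequence $(U_{k+i})_{i\ge1}$. Since $V_{k+j}+\mathcal C\subseteq V_k+\mathcal C$,
$$H_{k+j}=(V_k+H_j^{(k)})\cup\big(H_k\cap(V_{k+j}+\mathcal C)\big).\tag{1}$$

**Lemma 1.** *The vector $(U_1,\dots,U_n)$ has density $w=\exp(-\operatorname{vol}(S_1\cup\dots\cup S_n))$ on admissible sequences, and $w=0$ elsewhere. For every measurable function $f\ge0$ of the steps and every $r\ge0$, on the event $\{H_k\subseteq B(V_k,r)\}$,*
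$$\mathbb E[f^{(k)}\mid\mathcal F_k]\le e^{\omega r^d}\,\mathbb E[f],\tag{2}$$
$$\mathbb E[f^{(k)};R_{k+1}>r\mid\mathcal F_k]=e^{\operatorname{vol}(H_k)}\,\mathbb E[f;R_1>r].\tag{3}$$

The next lemma bounds the dependent law by a product measure. One-step estimates based on a ball avoiding the history appear in [5, 8].

**Lemma 2.** *There is $c_0>0$ such that $w(u_1,\dots,u_n)\le\prod_{i\le n}q(u_i)$ for all $n$, where $q(u):=e^{-2c_0|u|^d}\mathbb 1\{u\in\mathcal C\}$.*

To penalize both long steps and steps with little horizontal progress, set
$$\varphi(u):=1+c_0|u|^d+\tfrac12\log^+(1/u_\parallel),\qquad W_n:=\sum_{i\le n}\varphi(U_i).$$
For every $b\ge0$, the integral $\varkappa(b):=\int q(u)e^{\varphi(u)+b|u|}\,\mathrm du$ is finite. By Lemma 2,
$$\mathbb E[e^{W_n+b\ell_n}]\le\varkappa(b)^n.\tag{4}$$
Choose $a_b>0$ with $\int q(u)e^{\varphi(u)+b|u|-a_bu_\parallel}\,\mathrm du\le1/2$. Since $\mathbb 1\{T_{n-1}\le t\}\le e^{a_b(t-T_{n-1})}$, Lemma 2 also gives
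$$\sum_{n\ge1}\mathbb E[e^{W_n+b\ell_n};T_{n-1}\le t]\le2\varkappa(b)e^{a_bt}.\tag{5}$$
Thus $N_t:=\min\{n:T_n>t\}$ is finite. As $|\mathcal Y_t|\le\ell_{N_t}$, all exponential moments of $\mathcal Y_t$ are finite.

Call an index $k\ge1$ *$M$-calm* if $W_k-W_{k-m}\le Mm$ for all $1\le m\le k$.

**Lemma 3.** *Let $M\ge1$. At most $W_n/M$ of the indices $1,\dots,n$ are not $M$-calm. There is a deterministic $L=L(M)\ge1$ such that every $M$-calm index $k$ satisfies $H_k\subseteq B(V_k,L)$ and $R_k>e^{-2M}$.*

We now define the renewals. Fix $\delta\in[0,1]$, always with $\delta>0$ if $\theta=\pi/2$. An index $k\ge0$ is a *renewal* if
$$H_k\subseteq B(V_k,\delta)\quad\text{and}\quad R_{k+1}>\delta.$$
In that case the next search region swallows the entire history. For $\delta=0$, the condition just says that $H_k=\emptyset$. Let $\tau$ be the first renewal $k\ge1$, and put $\mathbb P^\delta:=\mathbb P(\,\cdot\mid R_1>\delta)$. Note that $\mathbb P^0=\mathbb P$ and $\mathbb P^\delta\le e^\omega\mathbb P$.

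**Lemma 4.** (i) *Given $\mathcal F_k$ and that $k$ is a renewal, the restarted sequence has law $\mathbb P^\delta$. For $j\ge1$, the index $k+j$ is then a renewal if and only if $j$ is a renewal of the restarted sequence.*

(ii) *For every $L\ge1$ there is $p>0$ such that, on $\{H_k\subseteq B(V_k,L)\}$,*
$$\mathbb P(k+1\text{ is a renewal},\ R_{k+1}\le L+1\mid\mathcal F_k)\ge p.$$

For $\xi\in\mathbb R^d$, let
$$F(\xi):=\mathbb E^\delta[e^{\xi\cdot V_\tau};\tau<\infty],\qquad Q(\xi):=\int q(u)e^{\xi\cdot u}\,\mathrm du.$$
Lemma 2 gives $F\le e^\omega\sum_{n\ge1}Q^n$. Hence, whatever the value of $\delta$,
$$Q(\xi)\le e^{-\omega}/2\quad\Longrightarrow\quad F(\xi)\le1.\tag{6}$$

The following proposition is the core of the paper.

**Proposition 1.** *For every $b>0$ there is $\delta_b\in(0,1]$ such that the following holds for all $\delta\le\delta_b$. The time $\tau$ is almost surely finite. If $|\xi|\le b$ and $F(\xi)<\infty$, then, for some $\varepsilon>0$, the random variable*
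$$Z:=\sup_{0\le t\le T_\tau}\exp\big(\xi\cdot(t,\mathcal Y_t)+\varepsilon|(t,\mathcal Y_t)|\big)\tag{7}$$
*is integrable under $\mathbb P$ and $\mathbb P^\delta$. In particular, $F$ is finite in a neighbourhood of $\xi$.*

This lets us construct $\Lambda$. Given $b_0>0$, choose $a_0>0$ with $Q(-a_0,\gamma)\le e^{-\omega}/2$ for all $|\gamma|\le b_0$. Put $b:=a_0+b_0$ and fix $\delta\le\delta_b$. For $|\gamma|\le b_0$, (6) and reflection symmetry give
$$F(-a_0,\gamma)\le1\le F(0,\gamma).$$
By Fatou's lemma, there is a smallest $a\in[0,a_0]$ with $F(-a,\gamma)\le1$. If $a=0$, equality holds by the last display. If $a>0$, Proposition 1 shows that $F$ is continuous near $(-a,\gamma)$, so minimality again forces equality. Since $F(-a,\gamma)$ is strictly decreasing in $a$ wherever it is finite, the equation
$$F(-\Lambda(\gamma),\gamma)=1\tag{8}$$
has a unique solution $\Lambda(\gamma)$. The next result identifies it with the limit in Theorem 1. In particular, it does not depend on $b_0$ or $\delta$.

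**Proposition 2.** *Let $|\gamma_0|<b_0$, and let $\tilde{\mathbb E}$ be either $\mathbb E$ or $\mathbb E^\delta$.*

(i) *The function $\Lambda$ extends holomorphically to a complex neighbourhood of $\gamma_0$. There are $\beta>0$ and a holomorphic function $\tilde c$, positive at real points, such that, uniformly in this neighbourhood,*
$$\tilde{\mathbb E}[e^{\zeta\cdot\mathcal Y_t}]=e^{t\Lambda(\zeta)}\big(\tilde c(\zeta)+O(e^{-\beta t})\big).$$

(ii) *For every $\eta_0>0$ there are $\beta>0$ and $K$ such that, for all real $\gamma$ near $\gamma_0$ and all real $\eta$ with $|\eta|\ge\eta_0$,*
$$\big|\tilde{\mathbb E}[e^{(\gamma+i\eta)\cdot\mathcal Y_t}]\big|\le Ke^{t(\Lambda(\gamma)-\beta)}.$$

*Proof of Theorem 1.* Since $b_0$ is arbitrary, Proposition 2(i) shows that the limit $\Lambda$ exists and is finite and analytic everywhere. It is rotation invariant because the model is. The Gärtner–Ellis theorem [6, Theorem 2.3.6], which applies to any everywhere finite and differentiable limit, yields the large-deviation principle.

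Write $V_\tau=(X',Y')$, and let $\hat{\mathbb E}$ denote expectation under the probability measure $e^{\gamma\cdot Y'-\Lambda(\gamma)X'}\,\mathrm d\mathbb P^\delta$. By Proposition 1 we may differentiate (8) twice, which gives
$$\nabla\Lambda=\frac{\hat{\mathbb E}[Y']}{\hat{\mathbb E}[X']},\qquad\nabla^2\Lambda=\frac{\hat{\mathbb E}[(Y'-X'\nabla\Lambda)(Y'-X'\nabla\Lambda)^{\mathsf T}]}{\hat{\mathbb E}[X']}.\tag{9}$$
Every $V_n$ has a density, and hence so does $V_\tau$. Thus $\nabla^2\Lambda$ is positive definite.

It follows that $\nabla\Lambda$ is an analytic diffeomorphism onto an open centred ball, of radius $x_\infty\in(0,\infty]$ say. On this ball, $\mathcal I$ is analytic with Hessian $(\nabla^2\Lambda)^{-1}$. Also, $\mathcal I$ is non-decreasing in $|x|$ and infinite for $|x|>x_\infty$. Part (ii), proved in Section 5.2, shows that $\mathcal I$ is finite on $D$ and diverges as $|x|\uparrow\tan\theta$. Therefore $x_\infty=\tan\theta$, and $\mathcal I=\infty$ outside $D$. ∎

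## 4. Proofs for the Renewal Structure

### 4.1. Proof of Lemmas 1–4

*Proof of Lemma 1.* Let $u_1,\dots,u_n\in\mathcal C$, and add the points $v_1,\dots,v_n$ to the Poisson process. Up to null sets, they are the first $n$ points of the navigation if and only if no $S_i$ contains a Poisson point or one of the $v_j$. For $j\le i$, the condition $v_j\notin S_i$ is automatic. For $j>i$, we have $v_j\in v_{i-1}+\mathcal C$, so the condition reads $|v_j-v_{i-1}|\ge r_i$. The multivariate Mecke formula [14, Theorem 4.4] now gives the density.

Split a sequence into $u'=(u_1,\dots,u_k)$ and $u''=(u_{k+1},\dots,u_n)$. It is admissible if and only if both parts are admissible and $v_j\notin H_k$ for all $j>k$. Moreover,
$$(S_1\cup\dots\cup S_k)\cap(S_{k+1}\cup\dots\cup S_n)\subseteq H_k.$$
Hence
$$w(u',u'')\le w(u')\,e^{\operatorname{vol}(H_k)}\,w(u'').\tag{10}$$
Suppose that $H_k\subseteq B(v_k,r)$ and $r_{k+1}>r$. Then $H_k\subseteq S_{k+1}$, so the inclusion above is an equality, and admissibility of $u''$ implies $v_j\notin H_k$ for $j>k$. Thus (10) is an equality in this case.

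Dividing by $w(u')$ proves (2) and (3) for functions of finitely many steps, since $\operatorname{vol}(H_k)\le\omega r^d$. The general case follows by the monotone class theorem. ∎

*Proof of Lemma 2.* Let $\mathbf e_\parallel=(1,0)$ and $\kappa=\frac14\sin\theta$. The ball
$$B_i:=B(v_{i-1}+\tfrac12r_i\mathbf e_\parallel,\ \kappa r_i)$$
is contained in $S_i$. We claim that these balls are disjoint for an admissible sequence.

For $i<j$, put $z=v_{j-1}-v_{i-1}$, so that $|z|\ge r_i$ and $z_\parallel>0$. The distance between the centres is $\Delta=|z+\frac12(r_j-r_i)\mathbf e_\parallel|$. If $r_j\le r_i$, the triangle inequality gives $\Delta\ge(r_i+r_j)/2$. If $r_j>r_i$, then $z_\parallel>0$ gives
$$\Delta\ge\max\{r_i,(r_j-r_i)/2\}\ge(r_i+r_j)/4.$$
In both cases $\Delta\ge\kappa(r_i+r_j)$, which proves the claim. Therefore $\operatorname{vol}(\bigcup_iS_i)\ge\operatorname{vol}(B(o,\kappa))\sum_ir_i^d$. ∎

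*Proof of Lemma 3.* The first statement is the discrete maximal inequality. Take the largest non-calm $k\le n$ and an interval $(k-m,k]$ with $W_k-W_{k-m}>Mm$. Repeat the procedure among the indices up to $k-m$. The resulting intervals are disjoint, cover all non-calm indices, and have total length at most $W_n/M$.

Now let $k$ be calm, let $1\le m\le k$, and put $i=k-m+1$. Then $R_i\le(Mm/c_0)^{1/d}$. By Jensen's inequality,
$$T_k-T_{i-1}\ge m\exp\Big(-\frac1m\sum_{j=i}^k\log^+(1/X_j)\Big)>me^{-2M}.$$
Taking $m=1$ gives $R_k>e^{-2M}$.

Since $d\ge2$, there is $m_0=m_0(M)$ such that $R_i\le T_k-T_{i-1}$ whenever $m>m_0$. In that case, $S_i$ does not meet $V_k+\mathcal C$. If $m\le m_0$, every point of $S_i$ has distance less than
$$R_i+(R_i+\dots+R_k)\le(m_0+1)(Mm_0/c_0)^{1/d}$$
from $V_k$. This provides $L$. ∎

*Proof of Lemma 4.* The first assertion of (i) is (3) with $r=\delta$. The second follows from (1), because $H_k\subseteq S_{k+1}$ at a renewal.

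For (ii), let $0<\alpha<\theta$, and let $A$ be the set of vectors $u$ with $L<|u|<L+1$ that make an angle less than $\alpha$ with $\mathbf e_\parallel$. By (3) with $r=L$,
$$\mathbb P(U_{k+1}\in A\mid\mathcal F_k)\ge\mathbb P(U_1\in A)>0.$$
If $U_{k+1}=u\in A$, then $H_k\subseteq S_{k+1}$, and so
$$H_{k+1}-V_{k+1}=\{z\in\mathcal C:|u+z|<|u|\}.$$
Every $z$ in this set satisfies $|z|^2<-2u\cdot z\le-2|u||z|\cos(\alpha+\theta)$. If $\theta<\pi/2$, the set is therefore empty for small $\alpha$. If $\theta=\pi/2$, it lies in $B(o,2(L+1)\sin\alpha)$. In either case, we can fix $\alpha$ so that $H_{k+1}\subseteq B(V_{k+1},\delta)$. By (3), the event $\{R_{k+2}>\delta\}$ then has conditional probability at least $e^{-\omega}$ given $\mathcal F_{k+1}$. ∎

### 4.2. Proof of Proposition 1

Choose $M\ge1$ with $e^{1-M/4}\varkappa(b)\le1/2$, and put $L:=L(M)$ and $\delta_b:=e^{-2M}$. Let $\delta\le\delta_b$, $|\xi|\le b$ and $F(\xi)<\infty$. The events $\{\tau\ge n\}$ and
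$$G_n:=\{\tau\ge n,\ H_n\subseteq B(V_n,L)\}$$
belong to $\mathcal F_n$. For $r\in\{0,\delta\}$, $N\ge1$ and $s\le1$, define
$$g_r(s):=\sum_{n=1}^Ne^{sn}\,\mathbb E^r[e^{\xi\cdot V_n};\tau\ge n],\qquad h_r(s):=\sum_{n=1}^Ne^{sn}\,\mathbb E^r[e^{\xi\cdot V_n};G_n].$$
Here the superscript $r$ affects only the conditioning on the first step. Renewals are always defined using $\delta$.

***Step 1:*** *A differential inequality.* We show that, with $K$ independent of $N$ and $s\le1$,
$$g_r'(s)\le K\big(1+h_r(s)g_\delta(s)\big).\tag{11}$$

Call $k$ a *cut* if $H_k\subseteq B(V_k,L)$ and $R_{k+1}>\delta$. By Lemma 3, $k$ is a cut whenever both $k$ and $k+1$ are calm. If $n\ge4$ and $W_n\le Mn/4$, there are therefore at least $n-1-n/2\ge n/4$ cuts in $\{1,\dots,n-1\}$. The remaining paths contribute only a constant to $g_r'$, because (4) gives
$$e^n\,\mathbb E^r[e^{b\ell_n};W_n>Mn/4]\le e^\omega2^{-n}.$$
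Bounding the factor $n$ in $g_r'$ by four times the number of cuts, we obtain
$$g_r'(s)\le K+4\sum_{n=2}^N\sum_{k=1}^{n-1}e^{sn}\,\mathbb E^r[e^{\xi\cdot V_n};\tau\ge n,\ k\text{ is a cut}].\tag{12}$$

Let $D_m$ be the event that $R_1>\delta$ and that every renewal $j\le m-1$ has $T_j<L$. Suppose that $\tau\ge n$ and that $k<n$ is a cut. Then $G_k$ occurs. We claim that the sequence restarted at $k$ lies in $D_{n-k}$.

Indeed, suppose that it has a renewal $j\le n-k-1$ with $T_j^{(k)}\ge L$. Then $H_k$ does not meet $V_{k+j}+\mathcal C$. By (1), $k+j$ is a renewal of the original sequence, contradicting $\tau\ge n$.

By (2), the expectation in (12) is therefore at most
$$e^{\omega L^d}\,\mathbb E^r[e^{\xi\cdot V_k};G_k]\;\mathbb E[e^{\xi\cdot V_{n-k}};D_{n-k}].$$
On $D_m$, the index $0$ is a renewal. Decomposing at the last renewal $j\le m-1$ and using Lemma 4(i), we get
$$\mathbb E[e^{\xi\cdot V_m};D_m]\le\sum_{j=0}^{m-1}\mathbb E[e^{b\ell_j};T_j<L]\;\mathbb E^\delta[e^{\xi\cdot V_{m-j}};\tau\ge m-j].$$
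Since $W_j\ge j$, (5) shows that $\sum_{j\ge0}e^j\,\mathbb E[e^{b\ell_j};T_j<L]<\infty$. Thus
$$\sum_{m=1}^Ne^{sm}\,\mathbb E[e^{\xi\cdot V_m};D_m]\le Kg_\delta(s),$$
and (11) follows.

***Step 2:*** *Closing a cycle.* On $G_k$, the event of Lemma 4(ii) forces $\tau\in\{k,k+1\}$ and $|V_\tau-V_k|\le L+1$. Hence
$$p\,\mathbb E^\delta[e^{\xi\cdot V_k};G_k]\le e^{b(L+1)}\,\mathbb E^\delta[e^{\xi\cdot V_\tau};\tau\in\{k,k+1\}].$$
Summing over $k$ gives $h_\delta(0)\le2p^{-1}e^{b(L+1)}F(\xi)<\infty$, uniformly in $N$.

***Step 3:*** *Integrating the inequality.* Choose $s_0\le0$ with $e^{s_0}\varkappa(b)\le1/2$. Then $g_r(s_0)\le e^\omega$ by (4). We apply (11) three times, always with constants independent of $N$.

First, take $r=\delta$. By Step 2, $g_\delta'\le K(1+g_\delta)$ on $[s_0,0]$. Gronwall's inequality gives $g_\delta(0)\le K$.

Second, take $r=0$. Since $h_0\le g_0$, we now have $g_0'\le K(1+g_0)$ on $[s_0,0]$. Hence $g_0(0)\le K$.

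Third, $g_\delta\le e^\omega g_0$ gives $g_0'\le K(1+g_0^2)$ on $[0,1]$, so that
$$\arctan g_0(s)\le\arctan g_0(0)+Ks.$$
As $\arctan g_0(0)$ is bounded away from $\pi/2$, there is $s_1>0$ for which $g_0(s_1)$ is bounded in $N$. Consequently,
$$\mathbb E[e^{\xi\cdot V_n};\tau\ge n]\le Ke^{-s_1n}\qquad(n\ge1).\tag{13}$$
Since $F(0)\le1$, this applies to $\xi=0$ and shows that $\tau<\infty$ almost surely.

***Step 4:*** *The whole cycle.* A point $z$ on the $n$th segment satisfies $\xi\cdot z\le\xi\cdot V_n+bR_n$ and $|z|\le\ell_n$. For $0<\varepsilon<1$, Hölder's inequality, (13) and Lemma 2 give
$$\begin{aligned}\mathbb E[Z]&\le\sum_{n\ge1}\mathbb E[e^{\xi\cdot V_n+\varepsilon\ell_n+bR_n};\tau\ge n]\\&\le\sum_{n\ge1}(Ke^{-s_1n})^{1-\varepsilon}\,\mathbb E[e^{(b+1)\ell_n+bR_n/\varepsilon}]^\varepsilon\\&\le\sum_{n\ge1}(Ke^{-s_1n})^{1-\varepsilon}\big(\varkappa(b+1)^{n-1}\varkappa(b+1+b/\varepsilon)\big)^\varepsilon.\end{aligned}$$
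The last series converges for small $\varepsilon$. Integrability under $\mathbb P^\delta$ follows from $\mathbb P^\delta\le e^\omega\mathbb P$. ∎

## 5. Proofs for the Large Deviations

### 5.1. Proof of Proposition 2

Let $\xi_0:=(-\Lambda(\gamma_0),\gamma_0)$, and take $\varepsilon$ and $Z$ from Proposition 1 at $\xi_0$. For $\xi=(-a,\zeta)\in\mathbb C^d$ with $|\operatorname{Re}\xi-\xi_0|\le\varepsilon/2$, define
$$m(t):=\tilde{\mathbb E}[e^{\xi\cdot(t,\mathcal Y_t)}],\qquad\tilde f(t):=\tilde{\mathbb E}[e^{\xi\cdot(t,\mathcal Y_t)};T_\tau>t],\qquad\tilde\mu(\mathrm ds):=\tilde{\mathbb E}[e^{\xi\cdot V_\tau};T_\tau\in\mathrm ds].$$
Write $f$ and $\mu$ for the last two objects under $\mathbb E^\delta$. The measures $\mu$ and $\tilde\mu$ have densities.

For a complex measure $\nu$ on $[0,\infty)$, put $\|\nu\|_\beta:=\int e^{\beta s}|\nu|(\mathrm ds)$. For $0\le\beta\le\varepsilon/2$, integrability of $Z$ gives
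$$|f(t)|+|\tilde f(t)|\le Ke^{-\beta t},\qquad\|\mu\|_\beta+\|\tilde\mu\|_\beta\le K.\tag{14}$$
By dominated convergence, $\xi\mapsto\mu$ is continuous in this norm.

Decomposing according to the number of renewals $k\ge1$ with $T_k\le t$, Lemma 4(i) yields
$$m=\tilde f+\tilde\mu*\mathcal U*f,\qquad\mathcal U:=\sum_{j\ge0}\mu^{*j}.\tag{15}$$
The series converges absolutely, because the same identity for $\operatorname{Re}\xi$ has non-negative terms and a finite left-hand side.

*Part (i).* The function $F$ is holomorphic near $\xi_0$, and its derivative in the first coordinate is positive at $\xi_0$. The implicit function theorem extends $\Lambda$ holomorphically, with $F(-\Lambda(\zeta),\zeta)=1$. Take $a=\Lambda(\zeta)$, so that $\mu$ has total mass one.

Let $\mathbf 1$ be the unit mass at zero, and let $\mathrm{Leb}$ be Lebesgue measure on $[0,\infty)$. Define
$$\nu:=(\mathbf 1-\mu)*(\mathbf 1+\mathrm{Leb})=\mathbf 1-\mu+\mu((s,\infty))\,\mathrm ds.$$
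For $0<\beta\le\varepsilon/2$, this measure belongs to the Banach algebra
$$\mathbb A_\beta:=\mathbb C\mathbf 1\oplus L^1([0,\infty),e^{\beta s}\mathrm ds)$$
and depends continuously on $\zeta$. Its Laplace transform is $\hat\nu(p)=(1-\hat\mu(p))(1+p)/p$ for $p\ne0$, and $\hat\nu(0)=\int s\,\mu(\mathrm ds)$.

At $\zeta=\gamma_0$, the measure $\mu$ is a probability measure with a density. Hence $\hat\nu$ has no zero in $\operatorname{Re}p\ge0$. By the Riemann–Lebesgue lemma, $\hat\nu(p)\to1$ as $|p|\to\infty$ in $\operatorname{Re}p\ge-\varepsilon/2$. So there is $\beta\in(0,\varepsilon/2]$ such that $\hat\nu$ has no zero in $\operatorname{Re}p\ge-\beta$.

The Paley–Wiener theorem [11, Chapter 2, Theorem 4.1] states that, for $g\in L^1([0,\infty))$, the element $\mathbf 1+g$ is invertible in $\mathbb A_0$ if $1+\hat g$ has no zero in $\operatorname{Re}p\ge0$. Applying it after multiplication by $e^{\beta s}$ shows that $\nu$ is invertible in $\mathbb A_\beta$. The invertible elements form an open set on which inversion is continuous. Thus $\nu^{-1}$ exists and has bounded norm for all $\zeta$ near $\gamma_0$.

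Now $\mathcal U=(\mathbf 1+\mathrm{Leb})*\nu^{-1}$. By (14), the function $k:=\tilde\mu*\nu^{-1}*f$ satisfies $|k(t)|\le Ke^{-\beta t}$. Therefore (15) becomes
$$m(t)=\tilde f(t)+k(t)+\int_0^tk(s)\,\mathrm ds=\tilde c(\zeta)+O(e^{-\beta t}),$$
where
$$\tilde c(\zeta)=\int_0^\infty k(s)\,\mathrm ds=\frac{\tilde\mu([0,\infty))\int_0^\infty f(s)\,\mathrm ds}{\int s\,\mu(\mathrm ds)}.$$
This is positive for real $\zeta$. It is holomorphic as the uniform limit of the holomorphic functions $\zeta\mapsto m(t)$.

*Part (ii).* Take $\xi=(-\Lambda(\gamma),\gamma+i\eta)$, and write $\mu=\mu_{\gamma,\eta}$. Let $g(s,y)$ be the density of $V_\tau$ under $e^{\xi_0\cdot V_\tau}\mathrm d\mathbb P^\delta$. Then
$$\|\mu_{\gamma_0,\eta}\|_0=\int_0^\infty\Big|\int g(s,y)e^{i\eta\cdot y}\,\mathrm dy\Big|\,\mathrm ds.$$
This expression is continuous in $\eta$ and strictly less than one for $\eta\ne0$. It tends to zero as $|\eta|\to\infty$, by the Riemann–Lebesgue lemma and dominated convergence. Hence it is at most $1-2\kappa$ on $|\eta|\ge\eta_0$, for some $\kappa>0$. Moreover,
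$$\|\mu_{\gamma,\eta}\|_\beta\le\|\mu_{\gamma_0,\eta}\|_0+\mathbb E^\delta\big[\big|e^{\beta T_\tau+(-\Lambda(\gamma),\gamma)\cdot V_\tau}-e^{\xi_0\cdot V_\tau}\big|\big].$$
The last term does not depend on $\eta$. It is at most $\kappa$ when $\beta>0$ and $|\gamma-\gamma_0|$ are small. Then $\|\mathcal U\|_\beta\le1/\kappa$, and (14) and (15) give $|m(t)|\le Ke^{-\beta t}$. ∎

### 5.2. Proof of Theorem 1(ii)

Write $x=\mathbf e\tan\psi$, and let $\alpha:=\theta-\psi>0$ be small. Put $l:=\log(1/\alpha)$, and note that $1/\cos\psi=\sqrt{1+|x|^2}$. The constants below do not depend on $x$.

***Step 1:*** *Upper bound.* Let $r:=l^{1/d}\ge1$. Let $A$ be the set of vectors $u$ with $r<|u|<2r$ that make an angle less than $\alpha/4$ with $(\cos(\theta-\alpha/2),\mathbf e\sin(\theta-\alpha/2))$. Then $A\subseteq\mathcal C$ and $\operatorname{vol}(A)\ge\alpha^{d-1}/K$. Every $u\in A$ satisfies
$$\mathbf e\cdot u_\perp\ge|x|u_\parallel,\qquad u_\parallel\ge r\cos(\theta-\alpha/4)\ge\tfrac r4\cos\psi,$$
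where the last inequality uses concavity of the cosine.

Any two vectors in $A$ have positive inner product, so every sequence in $A^n$ is admissible. Its density is at least $e^{-n\omega(2r)^d}$. With $n=\lceil4t/(r\cos\psi)\rceil$, we obtain
$$\mathbb P(\mathbf e\cdot\mathcal Y_t\ge|x|t)\ge\big(e^{-\omega(2r)^d}\operatorname{vol}(A)\big)^n\ge e^{-Kln}.$$
By Chernoff's bound, the exponential decay rate of the left-hand side is at least $\sup_{s\ge0}\{s|x|-\Lambda(s\mathbf e)\}=\mathcal I(x)$. Hence $\mathcal I(x)\le Kl^{1-1/d}/\cos\psi$.

***Step 2:*** *Lower bound.* The unit vector $\mathbf n:=(-\sin\theta,\mathbf e\cos\theta)$ satisfies $\mathbf n\cdot u\le0$ on $\mathcal C$. For $s>0$, put
$$\xi=(-a,\gamma):=s(\cos\psi,\mathbf e\sin\psi)+\mathbf n/\alpha.$$
Since $s|u|-c_0|u|^d\le Ks^{d/(d-1)}$,
$$Q(\xi)\le e^{Ks^{d/(d-1)}}\int_{\mathbf n\cdot u\le0}e^{-c_0|u|^d+\mathbf n\cdot u/\alpha}\,\mathrm du\le K\alpha\,e^{Ks^{d/(d-1)}}.$$
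Choose $s$ to be a sufficiently small fixed multiple of $l^{1-1/d}$. Then $Q(\xi)\le K\sqrt\alpha\le e^{-\omega}/2$ for small $\alpha$. By (6) and (8), $\Lambda(\gamma)\le a$. Therefore
$$\mathcal I(x)\ge\xi\cdot(1,x)=\frac{s-\alpha^{-1}\sin\alpha}{\cos\psi}\ge\frac{s-1}{\cos\psi},$$
which is the required bound. ∎

### 5.3. Proof of Theorem 2 and Corollary 1

*Proof of Theorem 2.* The assertion about $c$ is Proposition 2(i). By compactness, the estimates below are uniform in $0\le x\le x_0$.

Put $s=s_x$, $\sigma=\sigma_x$ and $\kappa=s\sigma\sqrt t$. For complex $z$ near $s$, write
$$\mathbb E[e^{z\mathbf e\cdot\mathcal Y_t}]=c_t(z)e^{t\Lambda(z\mathbf e)}.$$
Let $\mathbb Q$ be the probability measure proportional to $e^{s\mathbf e\cdot\mathcal Y_t}\,\mathrm d\mathbb P$, and set $\Upsilon:=(\mathbf e\cdot\mathcal Y_t-xt)/(\sigma\sqrt t)$. Then
$$\mathbb P(\mathbf e\cdot\mathcal Y_t\ge xt)=c_t(s)\,e^{-t\mathcal I(x\mathbf e)}\,\mathbb E_{\mathbb Q}[e^{-\kappa\Upsilon};\Upsilon\ge0].\tag{16}$$

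By Proposition 2(i), the functions $c_t$ are holomorphic and uniformly bounded on a disc of fixed radius around $s$. Also, $c_t(s)$ converges exponentially fast to $c(s\mathbf e)>0$. With $\eta=v/(\sigma\sqrt t)$ small, the characteristic function of $\Upsilon$ under $\mathbb Q$ is
$$\chi(v)=\frac{c_t(s+i\eta)}{c_t(s)}\exp\Big(t\big[\Lambda((s+i\eta)\mathbf e)-\Lambda(s\mathbf e)-i\eta x\big]\Big).$$
Taylor expansion provides $\eta_0>0$ and bounded real coefficients $\alpha_1,\alpha_3$, depending on $t$ and $x$, such that for $|\eta|\le\eta_0$,
$$\Big|\chi(v)-e^{-v^2/2}\Big(1+\frac{\alpha_1iv+\alpha_3(iv)^3}{\sqrt t}\Big)\Big|\le\frac Kt(v^2+v^6)e^{-v^2/4}.$$
For $|\eta|\ge\eta_0$, Proposition 2(ii) gives $|\chi(v)|\le Ke^{-\beta t}$.

The approximating function is the Fourier–Stieltjes transform $\hat G$ of the function $G$ with $G(-\infty)=0$ and
$$G'(y)=\Phi'(y)\big(1+t^{-1/2}(\alpha_1y+\alpha_3(y^3-3y))\big).$$
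Esseen's smoothing inequality [16, Chapter V, Theorem 2], with cut-off $t$, gives
$$\sup_y|\mathbb Q(\Upsilon\le y)-G(y)|\le K\int_{-t}^t\frac{|\chi(v)-\hat G(v)|}{|v|}\,\mathrm dv+\frac Kt\sup|G'|=O(1/t).$$
The function $y\mapsto e^{-\kappa y}\mathbb 1\{y\ge0\}$ has total variation at most two. Integration by parts therefore yields
$$\mathbb E_{\mathbb Q}[e^{-\kappa\Upsilon};\Upsilon\ge0]=\int_0^\infty e^{-\kappa y}G'(y)\,\mathrm dy+O(1/t)=\Psi(\kappa)+O\Big(\frac{t^{-1/2}}{1+\kappa}+\frac1t\Big).$$
Since $\Psi(\kappa)\ge1/(K(1+\kappa))$ and $\kappa\le K\sqrt t$, the relative error is $O(t^{-1/2})$. Insert this into (16). The last assertion follows from $\Psi(\kappa)\sim1/(\kappa\sqrt{2\pi})$ as $\kappa\uparrow\infty$. ∎

*Proof of Corollary 1.* We have $\Lambda(0)=0$, $\nabla\Lambda(0)=0$ and $\nabla^2\Lambda(0)=\sigma_0^2\,\mathrm{Id}$. Proposition 2(i) gives
$$\frac t{a_t^2}\log\mathbb E[e^{(a_t/t)\gamma\cdot\mathcal Y_t}]=\frac{t^2}{a_t^2}\Lambda(a_t\gamma/t)+O(t/a_t^2)\longrightarrow\frac{\sigma_0^2|\gamma|^2}2.$$
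The Gärtner–Ellis theorem proves (i) with $2\rho=\sigma_0^{-2}$, and $\nabla^2\mathcal I(0)=\sigma_0^{-2}\,\mathrm{Id}$.

For (ii), take $\delta=0$. Since $0\le\delta_b$ for every $b$, equation (8) holds for all $\gamma$. Testing the supremum in $\mathcal J'$ at $\xi=(-\Lambda(\gamma),\gamma)$ and optimizing over $\gamma$ gives $\beta\mathcal J'(1/\beta,x/\beta)\ge\mathcal I(x)$. This settles the case $x\notin D$.

If $x\in D$, choose $\gamma$ with $\nabla\Lambda(\gamma)=x$, and put $1/\beta=\hat{\mathbb E}[X']$. By (9), $(1/\beta,x/\beta)=\nabla\log F(\xi)$. The supremum is thus attained at $\xi$, and equality holds. ∎

### 5.4. Proof of Theorem 3

***Step 1:*** *Exponential tightness.* Let $y_t(s):=t^{-1}\mathcal Y_{st}$ and $\Theta(v):=v\sqrt{\log^+v}$. For every step,
$$X_i\,\Theta(R_i/X_i)\le\tfrac12R_i^2+\tfrac12\log^+(R_i/X_i)\le K\varphi(U_i).$$
Hence, on $\Omega_B:=\{W_{N_t}\le Bt\}$, we have $\int_0^1\Theta(|\dot y_t(s)|)\,\mathrm ds\le KB$. Since $\Theta$ is superlinear, all such paths share a modulus of continuity $\varpi_B$. By (5), $\mathbb P(\Omega_B^c)\le Ke^{(K-B)t}$, with $K$ independent of $B$. The Arzelà–Ascoli theorem now gives exponential tightness.

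***Step 2:*** *Finite-dimensional distributions.* Fix $0=s_0<\dots<s_m\le1$ and vectors $\gamma_1,\dots,\gamma_m$. Put $\Xi_j:=\sum_{i\le j}\gamma_i\cdot(\mathcal Y_{s_it}-\mathcal Y_{s_{i-1}t})$. We prove by induction on $m$ that
$$\lim_{t\uparrow\infty}t^{-1}\log\mathbb E[e^{\Xi_m}]=\sum_{i=1}^m(s_i-s_{i-1})\Lambda(\gamma_i).\tag{17}$$
The case $m=1$ is known, so let $m\ge2$.

By symmetry, $\mathbb E[e^{\Xi_j}]\ge1$. By (5) and the Cauchy–Schwarz inequality, we can fix $B$ such that, for large $t$,
$$\mathbb E[e^{\Xi_j};\Omega_B]\ge\tfrac12\mathbb E[e^{\Xi_j}],\qquad j\in\{m-1,m\}.\tag{18}$$

Let $s=s_{m-1}$ and $0<h<(s_m-s)/2$. On $\Omega_B$, we have $\sum_{i\le N_t}R_i^d\le Bt/c_0$, so each of these steps has length $o(t)$. The steps with $T_i\in[st,(s+h)t]$ therefore have total length at least $ht/2$ for large $t$. By Hölder's inequality, there are at least $\kappa t$ of them, where $\kappa=\kappa(B,h)>0$. Choose $M>\max\{1,B/\kappa\}$. By Lemma 3, one of these indices is $M$-calm.

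Let $L=L(M)$, and let $\varsigma$ be the first $k$ with $T_k\ge st$ and $H_k\subseteq B(V_k,L)$. This is a stopping time. The event
$$E:=\{\varsigma<\infty,\ T_\varsigma\le(s+h)t,\ |\mathcal Y_{T_\varsigma}-\mathcal Y_{st}|\le\varpi_B(h)t\}$$
belongs to $\mathcal F_\varsigma$ and contains $\Omega_B$ for large $t$. Also, $\Xi_{m-1}$ is $\mathcal F_\varsigma$-measurable. On $E$, for large $t$,
$$K^{-1}\le e^{-(s_mt-T_\varsigma)\Lambda(\gamma_m)}\,\mathbb E\big[e^{\gamma_m\cdot(\mathcal Y_{s_mt}-\mathcal Y_{T_\varsigma})}\mid\mathcal F_\varsigma\big]\le K.$$
The upper bound follows from (2) and Proposition 2(i) for $\mathbb E$. For the lower bound, force a renewal at $\varsigma+1$ by Lemma 4(ii), and then use Lemma 4(i) and Proposition 2(i) for $\mathbb E^\delta$.

Combining these bounds with (18) gives
$$\limsup_{t\uparrow\infty}\Big|t^{-1}\log\frac{\mathbb E[e^{\Xi_m}]}{\mathbb E[e^{\Xi_{m-1}}]}-(s_m-s)\Lambda(\gamma_m)\Big|\le h\Lambda(\gamma_m)+|\gamma_m|\varpi_B(h).$$
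Letting $h\downarrow0$ proves (17).

***Step 3:*** *Conclusion.* By (17) and the Gärtner–Ellis theorem, $(y_t(s_1),\dots,y_t(s_m))$ satisfies the large-deviation principle with rate function
$$\sum_{i=1}^m(s_i-s_{i-1})\,\mathcal I\Big(\frac{f(s_i)-f(s_{i-1})}{s_i-s_{i-1}}\Big),\qquad f(0)=0.$$
The rest is the standard conclusion of Mogulskii's theorem. The Dawson–Gärtner theorem [6, Theorem 4.6.1] gives the principle for pointwise convergence, with rate function the supremum of these sums over all partitions. This supremum is the stated integral by the proof of [6, Lemma 5.1.6], which uses only that $\mathcal I$ is the Legendre transform of a finite convex function vanishing at zero. Exponential tightness upgrades the principle to the uniform topology [6, Corollary 4.2.6]. ∎

## Appendix A. Details for Remark 1

We use the notation of [10], with $d=2$ and steps $(X_i,Y_i)$.

Assumption 1 of [10] requires a finite exponential rate, for all $a>0$ and $b\in\mathbb R$, for an event on which $\sum_{i\le\lfloor t\rfloor}X_i<at$ and $\sum_{i\le\lfloor t\rfloor}Y_i\ge bt$. Since $|Y_i|\le X_i\tan\theta$, this event is empty when $b>a\tan\theta$. The assumption must therefore be restricted, or infinite rates must be allowed. We neither prove nor use such an amended version.

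For $\theta\le\pi/4$, Appendix A of [10] writes $\mathcal I(x)=\varrho_1(x)+x\varrho_2(x)$, where
$$\mathbb E[e^{\varrho_1(x)X+\varrho_2(x)Y}]=1,\qquad\varrho(0)=0,\qquad\dot\varrho(0)=\big(0,\ \mathbb E[X]/\mathbb E[Y^2]\big).$$
Differentiating the first identity twice at zero gives $\ddot\varrho_1(0)=-\mathbb E[X]/\mathbb E[Y^2]$. Hence
$$\ddot{\mathcal I}(0)=\ddot\varrho_1(0)+2\dot\varrho_2(0)=\mathbb E[X]/\mathbb E[Y^2]=2\rho,$$
in agreement with Corollary 1.

The opposite conclusion in [10] rests on the inequality $\ddot\zeta(0)\le0$ for the optimal mean horizontal step $\zeta(x)$, which is justified there only heuristically. Substituting the value of $\ddot\varrho_1(0)$ into the formula given there for $\ddot\zeta(0)$ yields
$$\ddot\zeta(0)=\frac{\mathbb E[X]}{\mathbb E[Y^2]^2}\Big(\operatorname{Cov}(X,Y^2)\,\mathbb E[X]-\mathbb E[Y^2]\operatorname{Var}(X)\Big).$$
This is positive precisely when the inequality checked numerically in [10] holds.
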